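\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\mm}{\mathbf{m}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}

\begin{document}

\title{Lax pairs for arbitrary separation curves\\ and their classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give explicit $N\times N$ Lax pairs for the separable systems generated by an arbitrary curve of degree $N$ in the momentum. Their spectral curve is the separation curve, and the Lax equations are equivalent to Hamilton's equations. For St\"ackel matrices depending on the positions only, and under an irreducibility condition, we find all Lax matrices with this spectral curve that are polynomial in the momenta. They form finitely many gauge classes.
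\end{abstract}

\section{Introduction}

This paper deals with Lax representations of the Hamiltonian systems generated by separation curves
\begin{equation}
F(\lambda,\mu;h)\equiv\mu^{N}+a_{1}(\lambda,h)\mu^{N-1}+\dots+a_{N}(\lambda,h)=0,\qquad N\geq2, \label{F}
\end{equation}
where the $a_k$ are arbitrary smooth functions of $\lambda$ and $h=(h_1,\dots,h_n)$. Requiring the curve to pass through $n$ points $(\lambda_i,\mu_i)$ determines $n$ commuting Hamiltonians $h_j=H_j$ \cite{Skl}. The best studied case is that of the $\gamma$-classes
\begin{equation}
\sigma(\lambda)+\sum_{j=1}^{n}h_{j}\lambda^{\gamma_{j}}=\frac12f(\lambda)\mu^{2}, \label{gam}
\end{equation}
with integers $\gamma_1>\dots>\gamma_n=0$ and Laurent polynomials $\sigma,f$. The choice $\gamma_j=n-j$ gives the Benenti class.

Lax pairs for the Benenti class, depending on an arbitrary function $g(\lambda)$, were found by B\l aszak and Doma\'nski \cite{BD}, following work of Mumford \cite{MumT}, Vanhaecke \cite{Van} and Tsiganov \cite{Ts}. B\l aszak and Marciniak \cite{BM} carried them over to all $\gamma$-classes by the St\"ackel transform, and a term linear in $\mu$ was added to the Benenti curve in \cite{BDM}. All these curves are quadratic in $\mu$. Vanhaecke defined his systems for curves of any degree, but gave Lax equations in the hyperelliptic case only. Lax matrices with non-hyperelliptic spectral curves are known for the systems of Beauville type \cite{Bea,IKY}, where $n$ is tied to the genus and the flows are linear on the Jacobian.

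We extend the result of \cite{BM} in two directions. Theorem \ref{T1} gives Lax pairs in closed form for every curve (\ref{F}). There is no restriction on $N$, on the genus, or on the way in which the Hamiltonians enter. Theorem \ref{T2} concerns curves $\psi(\lambda,\mu)=\sum_jh_jS_j(\lambda)$ of any degree. Under an irreducibility condition, it lists all Lax matrices that are polynomial in the momenta and have this spectral curve, up to gauge transformations depending on $\lambda$. We are not aware of an earlier classification of this kind, even for the Benenti class.

For a $\gamma$-class the condition always holds if $n\geq4$. If moreover $\gcd(\gamma_1,\dots,\gamma_n)=1$, there are exactly $3^n$ gauge classes. Among the matrices that are symmetric in the $n$ points, the nontrivial one is unique up to gauge and transposition. The whole family of \cite{BD,BM}, divided by $g$, lies in this one gauge class.

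Both theorems use the classical correspondence between matrices with a given characteristic polynomial and ideal classes \cite{LM,BNR}. For matrices depending on parameters, it becomes the correspondence with Cohen--Macaulay modules \cite{Eis}. The new points are the closed form of the Lax pairs and the determination of the relevant modules over the whole phase space.

The material is arranged as follows. Section \ref{S2} recalls the equations of motion, and Section \ref{S3} contains the construction of the Lax pairs. The classification is stated in Section \ref{S4} and proved in Section \ref{S5}. In Section \ref{S6} we apply it to the $\gamma$-classes.

\section{Hamiltonian systems generated by a separation curve\label{S2}}

Let $\lambda$ range over an open set $\cU\subset\mathbb R$, not necessarily connected. Everything in Sections \ref{S2} and \ref{S3} holds equally for holomorphic functions and $\cU\subset\C$. The phase space $M$ is an open set of $n$-tuples of points $P_i=(\lambda_i,\mu_i)$ with pairwise distinct $\lambda_i\in\cU$. It carries the bracket
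\[
\{\lambda_i,\mu_j\}=\delta_{ij}\varphi(P_i),\qquad\{\lambda_i,\lambda_j\}=\{\mu_i,\mu_j\}=0 .
\]
The canonical case is $\varphi=1$. The freedom in $\varphi$ covers the brackets of \cite{Van}, and also curves that are polynomial in the exponential of the momentum. A curve with leading coefficient $f(\lambda)$ is brought to the form (\ref{F}) by division, on the set where $f\neq0$.

We assume that the functions $H=(H_1,\dots,H_n)$ on $M$ solve the relations
\begin{equation}
F(P_i;H)=0,\qquad i=1,\dots,n, \label{sep}
\end{equation}
and that the matrix $\Phi_{ij}=\frac{\partial F}{\partial h_j}(P_i;H)$ is invertible. From now on $F$ without arguments means $F(\lambda,\mu;H)$, and $F_\lambda,F_\mu$ are its partial derivatives. Differentiation of (\ref{sep}) gives
\[
dH_j=-\sum_{i=1}^n(\Phi^{-1})_{ji}\bigl(F_\lambda(P_i)\,d\lambda_i+F_\mu(P_i)\,d\mu_i\bigr).
\]
Hence the vector fields $X_j=\{\cdot,H_j\}$ are given by
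\begin{equation}
X_j\lambda_i=c_{ji}F_\mu(P_i),\qquad X_j\mu_i=-c_{ji}F_\lambda(P_i),\qquad c_{ji}=-\varphi(P_i)(\Phi^{-1})_{ji}. \label{ham}
\end{equation}
In particular $X_jH_k=0$. The $X_j$ always act at fixed values of $\lambda$ and $\mu$, so that $X_jF=0$.

\section{Lax representation for an arbitrary curve\label{S3}}

Put $u(\lambda)=\prod_i(\lambda-\lambda_i)$ and $\Delta_i=u'(\lambda_i)$. Let $v_k(\lambda)$ be the polynomial of degree less than $n$ with $v_k(\lambda_i)=\mu_i^k$, so that $v_0=1$. Define
\[
w_k=\frac{v_{k+1}-v_1v_k}{u}\quad(1\leq k\leq N-2),\qquad
w_{N-1}=-\frac1u\Bigl(v_1v_{N-1}+\sum_{k=0}^{N-1}a_{N-k}v_k\Bigr),
\]
where $a_k=a_k(\lambda,H)$. All numerators vanish at $\lambda=\lambda_i$, the last one by (\ref{sep}). Thus the $w_k$ are smooth on $\cU\times M$. Our Lax matrix is
\begin{equation}
L(\lambda)=\begin{pmatrix}
v_1&u&0&\cdots&0\\
w_1&-v_1&1&&0\\
\vdots&\vdots&&\ddots&\\
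w_{N-2}&-v_{N-2}&0&&1\\
w_{N-1}&-v_{N-1}-a_{N-1}&-a_{N-2}&\cdots&-a_1
\end{pmatrix}. \label{L}
\end{equation}
For $N=2$ it consists of the rows $(v_1,u)$ and $(w_1,-v_1-a_1)$. With the polynomials $G_i(\mu)=F(\lambda_i,\mu;H)/(\mu-\mu_i)$ we set
\begin{equation}
U_j(\lambda)=\sum_{i=1}^nc_{ji}\,\frac{G_i(L(\lambda))-G_i(L(\lambda_i))}{\lambda-\lambda_i}. \label{U}
\end{equation}
These matrices are also smooth on $\cU\times M$. Neither $L$ nor $U_j$ depends on the numbering of the points $P_i$.

\begin{theorem}\label{T1}
For every curve (\ref{F}) we have $\det(\mu I-L(\lambda))=F(\lambda,\mu;H)$. A vector field $X$ on $M$ satisfies
\begin{equation}
XL(\lambda)=[U_j(\lambda),L(\lambda)]\qquad\text{for all }\lambda\in\cU \label{Lax}
\end{equation}
if and only if $X=X_j$. Thus the Lax equations (\ref{Lax}) are equivalent to Hamilton's equations (\ref{ham}).
\end{theorem}

\begin{proof}
Consider the columns $\mm=(1,\mu,\dots,\mu^{N-1})^T$, $\epsilon=(1,0,\dots,0)^T$ and
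\[
\ee=(e_0,\dots,e_{N-1})^T=(u,\ \mu-v_1,\ \dots,\ \mu^{N-1}-v_{N-1})^T=T(\lambda)\mm .
\]
The matrix $T$ differs from the identity only in its first column, and $\ee(P_i)=0$ for all $i$. We have
\[
\mu e_0=v_1e_0+ue_1,\qquad \mu e_k=w_ke_0-v_ke_1+e_{k+1}\quad(1\leq k\leq N-2),
\]
\[
\mu e_{N-1}=w_{N-1}e_0-v_{N-1}e_1-\sum_{k=1}^{N-1}a_{N-k}e_k+F .
\]
This means that $\mu\ee\equiv L\ee\pmod F$. Hence $L=TCT^{-1}$, where $C$ is the companion matrix of $F$, defined by $\mu\mm\equiv C\mm\pmod F$. The first claim follows. Since $X_jC=0$, we also get
\begin{equation}
X_jL=[(X_jT)T^{-1},L]. \label{a1}
\end{equation}

Now $X_jT=(X_j\ee)\epsilon^T$ and $\epsilon^TT^{-1}=\epsilon^T/u$. The column $X_j\ee$ does not contain $\mu$ and is a polynomial of degree less than $n$ in $\lambda$. Applying $X_j$ to the identity $\ee(P_i)=0$ and using (\ref{ham}) we find its values:
\[
(X_j\ee)(\lambda_i)=-c_{ji}\mathbf z_i,\qquad \mathbf z_i=(F_\mu\ee_\lambda-F_\lambda\ee_\mu)(P_i).
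\]
Partial fractions then give
\begin{equation}
(X_jT)T^{-1}=-\sum_{i=1}^n\frac{c_{ji}}{\lambda-\lambda_i}\,\frac{\mathbf z_i\epsilon^T}{\Delta_i}. \label{a2}
\end{equation}

We claim that $\mathbf z_i\epsilon^T/\Delta_i=G_i(L(\lambda_i))$. Write
\[
\ee=(\lambda-\lambda_i)\mathbf a+(\mu-\mu_i)\mathbf b,\qquad F=(\lambda-\lambda_i)Z+(\mu-\mu_i)G_i ,
\]
where $\mathbf a,\mathbf b,Z$ are smooth in $\lambda$ and polynomial in $\mu$. Then
\[
G_i(L)\ee\equiv G_i(\mu)\ee\equiv(\lambda-\lambda_i)(G_i\mathbf a-Z\mathbf b)\pmod F .
\]
Let $Y(\lambda)\mm$ be the remainder of $G_i\mathbf a-Z\mathbf b$ modulo $F$. The matrix $Y$ is smooth because $F$ is monic, and the last congruence reads $G_i(L)=(\lambda-\lambda_i)YT^{-1}$. The first column of $T^{-1}$ is $(v_0,\dots,v_{N-1})^T/u$ and the other columns are constant. Therefore
\[
G_i(L(\lambda_i))=Y(\lambda_i)\mm(\mu_i)\,\epsilon^T/\Delta_i .
\]
As $F(P_i)=0$, we have $Y(\lambda_i)\mm(\mu_i)=(G_i\mathbf a-Z\mathbf b)(P_i)=\mathbf z_i$, which proves the claim.

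By (\ref{a2}), the difference $U_j-(X_jT)T^{-1}$ equals $\sum_ic_{ji}G_i(L(\lambda))/(\lambda-\lambda_i)$, and so it commutes with $L(\lambda)$. Hence (\ref{a1}) gives (\ref{Lax}) for $X=X_j$, first for $\lambda\neq\lambda_i$ and then everywhere by continuity.

Conversely, (\ref{Lax}) implies $(X-X_j)L=0$. The first row of $L$ shows that $X-X_j$ annihilates the coefficients of $u$ and $v_1$. These are local coordinates on $M$, so $X=X_j$.
\end{proof}

\begin{corollary}
Every classical St\"ackel system
\[
\sigma_i(\lambda_i)+\sum_{j=1}^nH_jS_{ij}(\lambda_i)=\frac12f_i(\lambda_i)\mu_i^2,\qquad i=1,\dots,n,
\]
has, near each point where $\det S\neq0$ and all $f_i\neq0$, a $2\times2$ Lax representation with spectral parameter that is equivalent to its equations of motion.
\end{corollary}

\begin{proof}
Translate the $\lambda_i$ so that they range over disjoint intervals. Take for $\cU$ the union of these intervals, and define $F$ on the $i$-th one by the $i$-th relation.
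\end{proof}

\begin{remark}
Let $F=\psi(\lambda,\mu)-\sum_jh_j\lambda^{n-j}$ with polynomial $\psi$ and $\varphi$, as in \cite{Van}, and with $\psi$ monic in $\mu$. Then $v_k=v_1^k\bmod u$, and $\Delta_ic_{ji}$ is the value at $\lambda_i$ of $\varphi(\lambda,v_1)[u/\lambda^{n-j+1}]_+$, where $[\,\cdot\,]_+$ is the polynomial part. For any polynomial $q$ the sum $\sum_iq(\lambda_i)/\Delta_i$ is a polynomial in the coefficients of $q$ and $u$. Hence $L$ and $U_j$ are polynomial in $\lambda$ and in the coefficients of $u$ and $v_1$. For hyperelliptic $\psi$ we recover, up to normalization, the pairs of \cite{Van}.
\end{remark}

\begin{example}\label{E1}
Take $n=2$, $\varphi=1$ and the curve $\mu^3=\lambda^4+h_1\lambda+h_2$, which generically has genus three. Write $u=\lambda^2+q_1\lambda+q_2$ and $v_1=y_1\lambda+y_2$. The momenta conjugate to $q_1,q_2$ are $p_1=q_1y_1-y_2$ and $p_2=-y_1$. The Hamiltonians are
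\begin{align*}
H_1&=3y_1y_2^2-3q_1y_1^2y_2+(q_1^2-q_2)y_1^3+q_1^3-2q_1q_2,\\
H_2&=y_2^3-3q_2y_1^2y_2+q_1q_2y_1^3+q_1^2q_2-q_2^2 .
\end{align*}
Here $v_2=v_1^2-y_1^2u$ and $w_2=\lambda^2-q_1\lambda+q_1^2-q_2-2y_1^2y_2+q_1y_1^3$. Formulas (\ref{L}) and (\ref{U}) give
\[
L=\begin{pmatrix}v_1&u&0\\-y_1^2&-v_1&1\\w_2&-v_2&0\end{pmatrix},\qquad
U_1=\begin{pmatrix}y_1^2&v_1&1\\1&-y_1^2&0\\2v_1-4q_1y_1&w_2&0\end{pmatrix}.
\]
The first row of (\ref{Lax}) reads $X_1v_1=w_2-u-y_1^2v_1$, $X_1u=-3v_2$. These are Hamilton's equations for $H_1$.
\end{example}

\section{Lax matrices polynomial in the momenta\label{S4}}

From now on we work over $\C$, with $n\geq2$ and $\varphi=1$. Let $\cU$ be the complement of a finite subset of $\C$, and let $\cO$ be the ring of rational functions regular on $\cU$. We consider the curves
\begin{equation}
\Gamma_h:\qquad\psi(\lambda,\mu)-\sum_{j=1}^nh_jS_j(\lambda)=0, \label{St}
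\end{equation}
where $\psi\in\cO[\mu]$ is monic of degree $N\geq2$. The $S_j\in\cO$ are linearly independent and have no common zero in $\cU$. Put
\[
K=\C(\lambda_1,\dots,\lambda_n),\qquad R=K[\mu_1,\dots,\mu_n],\qquad A=R\otimes_\C\cO .
\]
Write $S=(S_1,\dots,S_n)$, and define $\ell_i\in K\otimes\cO$ by $S(\lambda)=\sum_i\ell_i(\lambda)S(\lambda_i)$. Then $H_j\in R$, the $\ell_i$ are nonzero, and
\begin{equation}
F=\psi(\lambda,\mu)-\sum_{i=1}^n\ell_i(\lambda)\psi(\lambda_i,\mu_i). \label{Fl}
\end{equation}

A \emph{polynomial Lax matrix} is an $N\times N$ matrix $L'$ over $A$ with $\det(\mu I-L')=F$. Thus its entries are polynomial in the momenta, rational in the positions, and regular in $\lambda\in\cU$. We do not assume that $L'$ satisfies Lax equations, as this will follow. The matrices $L'$ and $\Omega L'\Omega^{-1}$, with $\Omega\in GL_N(A)$, are called \emph{gauge equivalent}. Lax equations for $L'$ pass to $\Omega L'\Omega^{-1}$, with $U$ replaced by $\Omega U\Omega^{-1}+(X_j\Omega)\Omega^{-1}$.

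By a \emph{place} we mean a monic irreducible $t\in K[\lambda]$ that is not a unit of $A$. Let $F_t$ be the reduction of $F$ modulo $t$. It is a polynomial in $\mu,\mu_1,\dots,\mu_n$ over the field $K[\lambda]/(t)=K(\tau)$, where $\tau$ is a root of $t$. Let $m_t$ be the number of its irreducible factors. We call $t$ \emph{split} if $m_t>1$.

\begin{lemma}\label{L1}
Each $F_t$ is squarefree. There are finitely many split places, and the $\lambda-\lambda_i$ are among them. If $t$ is split, then $S(\tau)=\kappa S(\lambda_i)$ for some $i$ and some $\kappa\neq0$. In that case $t\in\C(\lambda_i)[\lambda]$,
\begin{equation}
F_t=\psi(\tau,\mu)-\kappa\,\psi(\lambda_i,\mu_i), \label{Ft}
\end{equation}
and the factors of $F_t$ can be taken monic in $\mu$.
\end{lemma}

\begin{proof}
The leading form of $F_t$ is $\mu^N-\sum_k\ell_k(\tau)\mu_k^N$. Not all $\ell_k(\tau)$ vanish, since $S(\tau)\neq0$. If at least two are nonzero, the form is irreducible, and so is $F_t$. Otherwise we have (\ref{Ft}) with $\kappa=\ell_i(\tau)$. The leading form $\mu^N-\kappa\mu_i^N$ is then squarefree, and each of its factors contains a pure power of $\mu$. In this case $\tau$ is a zero of the nonzero function $S_1(\lambda)S_2(\lambda_i)-S_2(\lambda)S_1(\lambda_i)$. This gives the finiteness. It also gives $t\in\C(\lambda_i)[\lambda]$, because $K$ is purely transcendental over $\C(\lambda_i)$. Finally, for $\tau=\lambda_i$ the polynomial (\ref{Ft}) is divisible by $\mu-\mu_i$.
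\end{proof}

A \emph{type} $d=(d_t)$ is a choice, for every split place $t$, of a monic divisor $d_t\neq F_t$ of $F_t$. We allow $d_t=1$. For $k=0,\dots,N-1$ put
\begin{equation}
e_k=b_k\prod_{\deg d_t>k}t . \label{ek}
\end{equation}
Here $b_k\in A[\mu]$ is monic of degree $k$, and $d_t$ divides $b_k\bmod t$ whenever $\deg d_t\leq k$. Such $b_k$ are given by the Chinese remainder theorem, that is, by interpolation in $\lambda$. The \emph{normal form} $L_d$ is defined by $\mu\ee\equiv L_d\ee\pmod F$, where $\ee=(e_0,\dots,e_{N-1})^T$.

The choice $d_t=1$ for all $t$ gives the companion matrix $C$, which is a constant of motion. The matrix (\ref{L}) is obtained for $d_{\lambda-\lambda_i}=\mu-\mu_i$, with all other $d_t$ equal to $1$.

\begin{lemma}\label{L2}
$L_d$ is a polynomial Lax matrix, and its gauge class does not depend on the $b_k$. For each $j$ there is a matrix $U$ over $A$ with $X_jL_d=[U,L_d]$.
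\end{lemma}

\begin{proof}
The leading form of (\ref{Fl}) is irreducible over $K(\lambda)$, so $B=A[\mu]/(F)$ is a domain. Consider its ideal
\[
I_d=\bigcap_t(t,d_t)=\prod_t(t,d_t).
\]
A polynomial of degree $k<N$ in $\mu$ lies in $I_d$ if and only if its reduction modulo each $t$ is divisible by $d_t$. It then vanishes modulo every $t$ with $\deg d_t>k$. By induction on the degree, the $e_k$ form an $A$-basis of $I_d$. So $L_d$ is the matrix of multiplication by $\mu$ on $I_d$, which proves the first sentence.

The derivation $\delta=X_j$ preserves $A$ and kills $F$, so it acts on $B$. Fix a split place $t$, and write $F=d_td^*+tZ$, where $d_t$ and $d^*=F_t/d_t$ are lifted to $A[\mu]$. By Lemma \ref{L1} and (\ref{ham}), $\delta t$ is a multiple of $\psi_\mu(P_i)$. By (\ref{Ft}),
\[
\kappa\psi_\mu(P_i)\equiv-\partial(d_td^*)/\partial\mu_i\pmod t .
\]
Hence $\delta t+\eta d^*\in(t,d_t)$ for some $\eta\in A[\mu]$. Moreover,
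\[
0=\delta F\equiv d^*\delta d_t+Z\delta t\equiv d^*(\delta d_t-\eta Z)\pmod{(t,d_t)} .
\]
As $d^*$ and $d_t$ are coprime modulo $t$, we get $\delta d_t-\eta Z\in(t,d_t)$. Put $\chi_t=\eta d^*/t\in\Frac B$. Then $\chi_tt=\eta d^*$ and $\chi_td_t=-\eta Z$, so $\delta+\chi_t$ preserves the ideal $(t,d_t)$ of $B$.

By the Leibniz rule $\nabla=\delta+\sum_t\chi_t$ preserves $I_d$. Thus $\nabla\ee=U\ee$ with $U$ over $A$. Applying $\nabla$ to $\mu\ee=L_d\ee$ gives $UL_d=\delta L_d+L_dU$.
\end{proof}

We shall show that there are no other polynomial Lax matrices, under the following assumptions.
\begin{itemize}
\item[(A1)] The polynomial (\ref{St}) is irreducible in $\C(\lambda)[\mu]$ for all $h$ outside an algebraic subset of $\C^n$ of codimension at least two.
\item[(A2)] If $n=2$, then either no $\Gamma_h$ has a multiple component, or the smooth completion of the generic curve has a point rational over $\C(h)$.
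\end{itemize}

\begin{theorem}\label{T2}
Assume (A1) and (A2).
\begin{enumerate}
\item[(i)] Every polynomial Lax matrix is gauge equivalent to $L_d$ for exactly one type $d$. In particular it satisfies Lax equations over $A$ for all the flows, and the number of gauge classes is $\prod_t(2^{m_t}-1)$.
\item[(ii)] Allow the Lax matrices and gauge transformations to be rational in the momenta, that is, replace $A$ by $\Frac(R)\otimes\cO$. Then the gauge classes are in bijection with the lattice
\[
\Lambda=\bigoplus_t\Z^{m_t}/\Z(1,\dots,1),
\]
and the $L_d$ remain pairwise inequivalent.
\end{enumerate}
\end{theorem}

Some condition like (A1) is needed. It fails for $\mu^2=h_1\lambda+h_2$ along $h_1=0$. In this case the curve over $\Frac R$ is an open subset of the affine line, so all Lax matrices are rationally equivalent, although $\Lambda=\Z^2$.

\section{Proof of the classification theorem\label{S5}}

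We compute the divisor class group of $B=A[\mu]/(F)$, and then decide which classes are free over $A$. We use the following standard facts.
\begin{itemize}
\item[(N)] For a normal Noetherian domain, the class group maps onto the class group of any localization. The kernel is generated by the height one primes that meet the inverted set (Nagata, see \cite[\S7]{Fos}).
\item[(C)] Let $\bar\Gamma$ be a smooth projective geometrically integral curve with a rational point. Then $\Pic(\bar\Gamma^m)$ is generated by pull-backs from products of at most two factors. This follows by induction from the theorem of the cube \cite[\S10]{MumA}.
\item[(L)] For a smooth surface in $\mathbb P^3$ in characteristic zero, the quotient of the Picard group by the hyperplane class is torsion-free (Lefschetz, see \cite[Exp.~XI]{SGA}).
\item[(M)] A maximal Cohen--Macaulay (MCM) module is reflexive over a normal domain, and free over a regular local ring. The Cohen--Macaulay property of a module descends along flat local homomorphisms \cite[Ch.~1--2]{BH}.
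\end{itemize}

Let $E=K(\lambda)$ and $B_E=E[\mu,\mu_1,\dots,\mu_n]/(F)$. At a singular point of this hypersurface we have
\begin{equation}
\psi_\mu(\lambda,\mu)=0,\qquad\psi_\mu(\lambda_i,\mu_i)=0,\quad i=1,\dots,n. \label{sing}
\end{equation}
So there are finitely many singular points, and $B_E$ is normal because $n\geq2$.

\begin{lemma}\label{L3}
Under (A1) and (A2), $\Cl(B_E)=0$. The only units of $B_E$ are the elements of $E^*$.
\end{lemma}

\begin{proof}
The leading form of $F$ is irreducible. Hence the degree is additive on $B_E$, and units have degree zero.

Put $P_0=(\lambda_0,\mu_0)=(\lambda,\mu)$. Let $W_m$ be the variety of tuples $(h,P_0,\dots,P_{m-1})$ with all $P_i\in\Gamma_h$. Its coordinate ring is free over $\C[h]$. Invert on $W_m$ all nonzero polynomials in $\lambda_0,\dots,\lambda_{m-1}$. For $m=n+1$ we obtain $\Spec B_E$. For $m\leq n$ we obtain an affine space over $\C(\lambda_0,\dots,\lambda_{m-1})$, because the $m$ equations are linear in $h$ and have rank $m$.

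Let $\pi\in\C[h]$ be irreducible. By (A1), the curve over the generic point of $\pi=0$ is geometrically integral, so $\C[W_{n+1}]/(\pi)$ is a domain. Thus $\pi$ is a prime or a unit in $B_E$. By (N), $\Cl(B_E)=\Cl(B')$, where $B'=B_E\otimes_{\C[h]}\Bbbk$ and $\Bbbk=\C(h)$.

The generic curve $\Gamma$ over $\Bbbk$ is geometrically integral. It is smooth, since $S$ has no zeros and hence $W_1$ is smooth. Let $\bar\Gamma$ be its smooth completion. As $\Spec B'$ is a localization of $\Gamma^{n+1}$, the restriction map
\begin{equation}
\Pic(\bar\Gamma^{n+1})\longrightarrow\Cl(B') \label{res}
\end{equation}
is onto. It kills every pull-back from a product of $m\leq n$ factors. Indeed, the projection of $\Spec B'$ to such a product factors through a localization of the affine space found above.

Let $n\geq3$. Over the function field of the last factor, $\bar\Gamma$ has a rational point. By (C), the Picard group of the generic fibre of the last projection is generated by pull-backs from pairs of factors. These extend to pull-backs from triples of factors of $\bar\Gamma^{n+1}$. All fibres of the last projection are integral, so a line bundle that is trivial on the generic fibre comes from the last factor. Hence $\Pic(\bar\Gamma^{n+1})$ is generated by pull-backs from triples, and (\ref{res}) is zero.

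Let $n=2$. If $\bar\Gamma$ has a rational point, (C) shows directly that (\ref{res}) is zero. Otherwise, apply (C) over a finite extension of $\Bbbk$ and take norms. This shows that $\Cl(B_E)$ is a torsion group. By (A2), no $\Gamma_h$ now has a multiple component.

We claim that the closure $\bar Y\subset\mathbb P^3_E$ of $\Spec B_E$ is smooth. At infinity this is clear from the leading form. At an affine singular point, (\ref{sing}) shows that $\mu=\rho$ is algebraic over $\C(\lambda)$ and that the $\mu_i$ lie in $\bar K$. By (\ref{Fl}), $\psi(\lambda,\rho)$ is then a $\bar K$-linear combination of the $S_j(\lambda)$. The fields $\overline{\C(\lambda)}$ and $\bar K$ are linearly disjoint over $\C$, so $\psi(\lambda,\rho)=\sum_jh_jS_j(\lambda)$ for some $h\in\C^2$. For this $h$ the polynomial (\ref{St}) has the double root $\rho$, a contradiction.

The curve at infinity of $\bar Y$ is integral, so $\Cl(B_E)$ is the quotient of $\Pic\bar Y$ by the hyperplane class. It embeds in the corresponding group over $\bar E$, and is therefore torsion-free by (L). Hence it is zero.
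\end{proof}

The height one primes of $B$ are those of $B_E$ and the ideals $(t,\theta)$, where $\theta$ is an irreducible factor of $F_t$. Since $F_t$ is squarefree, $t$ is a uniformizer at $(t,\theta)$. So the hypersurface $B$ is regular in codimension one, and hence normal.

By (N) and Lemma \ref{L3}, $\Cl(B)$ is generated by the primes $(t,\theta)$. The relations are the divisors of units of $B_E$, that is, of elements of $E^*$. They are generated by the full fibres $\sum_\theta(t,\theta)$. Consequently
\begin{equation}
\Cl(B)=\Lambda . \label{Cl}
\end{equation}

The next lemma is a version, adapted to our rings, of the known description of rank one Cohen--Macaulay modules over the singularities $uv=f(x,y)$; compare \cite{IW}. We include a proof.

\begin{lemma}\label{L4}
Let $I$ be a divisorial ideal of $B$ whose divisor is supported on the primes $(t,\theta)$. If $I$ is free over $A$, then for each $t$ its orders along these primes differ by at most one.
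\end{lemma}

\begin{proof}
Let $t$ be split, with $\tau$ and $i$ as in Lemma \ref{L1}. Extend $K$ to $\bar K$ and localize $\bar K[\lambda]$ at $\lambda=\tau$. This preserves freeness, and each geometric component of $F_t=0$ inherits the order of the component containing it. We keep the notation $A,B,I$, and now write $t=\lambda-\tau$.

Let $F_t=\prod_\alpha\theta_\alpha(\mu,\mu_i)$, and let $\nu_\alpha$ be the order of $I$ along $(t,\theta_\alpha)$. After multiplying $I$ by a power of $t$ we have $\min\nu_\alpha=0$. We must show that $\nu=\max\nu_\alpha$ is at most $1$. Assume $\nu\geq1$.

\emph{Step 1: reduction to $tz+F_t=0$.} There is $j\neq i$ with $\ell_j'(\tau)\neq0$. Otherwise $S'(\tau)$ would be proportional to $S(\tau)$. Then $\tau$ would be a zero of the nonzero Wronskian of $S_1,S_2$, so $\tau\in\C$. This is impossible, because $S(\lambda_i)$ is not proportional to a constant vector.

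Write $F=F_t+tZ$. As a polynomial in $\mu_j$, $Z$ has degree $N$ and leading coefficient $-\ell_j/t$, which is a unit. Consider the normal domain
\[
B_0=\bar K[t,z,\mu,\mu_i]/(F_t+tz).
\]
The map $z\mapsto Z$ makes $B$ a free module over $B_0\otimes_{\bar K[t]}\bar K[t]_{(t)}$. Let $I_0\subset B_0$ be the divisorial ideal with orders $\nu_\alpha$ along the primes $(t,\theta_\alpha)$ and order zero elsewhere. By flatness $I_0\otimes B=I_0B$ is divisorial, and it has the same orders as $I$. So it equals $I$. Being free over $A$, the module $I$ is MCM. By (M), $I_0$ is MCM at every maximal ideal containing $t$.

\emph{Step 2: generators of $I_0$.} Grade $B_0$ by $\deg t=1$, $\deg z=-1$, $\deg\mu=\deg\mu_i=0$. The homogeneous components are $t^m\bar K[\mu,\mu_i]$ and $z^m\bar K[\mu,\mu_i]$, and $I_0$ is homogeneous. Along $(t,\theta_\alpha)$ the elements $t$ and $\theta_\alpha$ have order one, while $z$ and all polynomials in $\mu,\mu_i$ prime to $\theta_\alpha$ have order zero. Hence, for $m\geq0$, the components of $I_0$ of degrees $m$ and $-m$ are generated over $\bar K[\mu,\mu_i]$ by
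\[
x_m=t^m\prod_\alpha\theta_\alpha^{\max(\nu_\alpha-m,0)}\qquad\text{and}\qquad x_{-m}=z^mx_0 .
\]
For $0\leq m\leq\nu$ we have
\begin{equation}
t\,x_{m-1}=x_m\prod_{\nu_\alpha\geq m}\theta_\alpha,\qquad z\,x_{m+1}=-x_m\prod_{\nu_\alpha\leq m}\theta_\alpha . \label{rel}
\end{equation}

Choose two factors $\theta_\alpha$ and $\theta_\beta$ with $\nu_\alpha=\nu$ and $\nu_\beta=0$. Their leading forms are coprime, so the two plane curves have no common point at infinity. By B\'ezout's theorem they meet at an affine point. Let $\mathfrak m\subset B_0$ be the maximal ideal of this point together with $t=z=0$. Both products in (\ref{rel}) vanish there. Therefore $x_0,\dots,x_\nu$ are linearly independent in $I_0/\mathfrak mI_0$.

\emph{Step 3: comparison.} The ring $B_0$ is free of rank two over the polynomial ring $\bar K[t-z,\mu,\mu_i]$, and $\mathfrak m$ is the only maximal ideal above its contraction. By (M), the rank one MCM module $(I_0)_{\mathfrak m}$ is free of rank two over the corresponding regular local ring. So it is generated by two elements, and Step 2 gives $\nu+1\leq2$.
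\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
A polynomial Lax matrix $L'$ makes $A^N$ into a $B$-module, by the Cayley--Hamilton theorem, with $\mu$ acting through $L'$. Two such modules are isomorphic exactly when the matrices are gauge equivalent. The module has rank one over $B$ and is MCM, hence reflexive. So it is isomorphic to a divisorial ideal, and it is determined up to isomorphism by its class in $\Cl(B)$. Thus the gauge classes correspond bijectively to the divisor classes that are free over $A$.

By (\ref{Cl}), each class has a unique representative that is supported on the primes $(t,\theta)$ and has minimal order zero at each place. If it is free over $A$, Lemma \ref{L4} shows that all its orders are $0$ or $1$. Let $d_t$ be the product of the factors with order $1$, so that $d_t\neq F_t$. The ideal $I_d$ is free over $A$, hence divisorial, and it has exactly these orders. So the representative is $I_d$. Together with Lemma \ref{L2} this proves (i).

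For (ii), let $\pi\in R$ be irreducible. The relations (\ref{sep}) make $R$ finite over $K[H_1,\dots,H_n]$, so the point $H\bmod\pi$ has transcendence degree at least $n-1$. By (A1) the curve at this point is geometrically integral. Since $B$ is free over $R$, it follows that $\pi$ is prime in $B$. By (N), the ring $B\otimes_R\Frac R$ also has class group $\Lambda$. It is a Dedekind domain, finite over the principal ideal domain $\Frac(R)\otimes\cO$. So every nonzero ideal is free over the latter and defines a Lax matrix. As above, the gauge classes correspond to the ideal classes, and the classes of the $I_d$ are distinct.
\end{proof}

\section{Lax representations of $\gamma$-classes\label{S6}}

The curve (\ref{gam}) has the form (\ref{St}) with $\psi=\mu^2-2\sigma/f$ and $S_j=2\lambda^{\gamma_j}/f$. For $\cU$ we take any cofinite set that omits $0$ and the zeros of $f$.

Let us first locate the Lax matrices of \cite{BD,BM}. For a nonvanishing function $g(\lambda)$ they are traceless, with first row $(v_g,u)$, where $v_g$ is a polynomial with $v_g(\lambda_i)=g(\lambda_i)\mu_i$. They satisfy $\det(g\mu I-L_g)=g^2F$. These properties give $L_g\ee_g\equiv g\mu\,\ee_g\pmod F$ for $\ee_g=(u,\,g\mu-v_g)^T$. Since $\ee_g=\Omega\,(u,\,\mu-v_1)^T$ with $\Omega$ as below, we obtain
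\begin{equation}
L_g=g\,\Omega L\Omega^{-1},\qquad\Omega=\begin{pmatrix}1&0\\(gv_1-v_g)/u&g\end{pmatrix}. \label{g}
\end{equation}
The matrix $\Omega$ is regular and invertible for all $\lambda\in\cU$. In \cite{BD} the $L_g$ are regarded as non-equivalent because only transformations independent of $\lambda$ are admitted there. Formula (\ref{g}) shows that all $L_g/g$ become equivalent once this restriction is dropped.

\begin{lemma}\label{L5}
For the curves (\ref{gam}), (A1) implies (A2). Condition (A1) holds in each of the following cases:
\begin{enumerate}
\item[(a)] $n\geq4$;
\item[(b)] $n=3$ and $\sigma$ is not a linear combination of the $\lambda^{\gamma_j}$;
\item[(c)] $\deg\sigma>\gamma_1$ and $\deg\sigma-\deg f$ is odd.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $Q_h=\sigma+\sum_jh_j\lambda^{\gamma_j}$. The curve is reducible exactly when $Q_h/f$ is a square in $\C(\lambda)$. In case (c) this never happens.

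In general, let $\Sigma$ be a component of the closure of the set of such $h$, and suppose that $\dim\Sigma\geq n-1$. Near a general point of $\Sigma$, the zeros $\tau(h)\in\cU$ of $Q_h$ are multiple and depend holomorphically on $h$. Differentiating $Q_h(\tau(h))=0$ along $\Sigma$, we see that $(\tau^{\gamma_1},\dots,\tau^{\gamma_n})$ is conormal to $\Sigma$. The conormal space is at most a line and $\gamma_n=0$, so any two of these zeros differ by a $\gamma_1$-th root of unity. All other zeros and poles of $Q_h$ lie in a fixed finite set.

Up to countably many choices, $Q_h$ is thus determined by one zero and by its leading coefficient. Hence $\dim\Sigma\leq2$, which proves (a). If $\dim\Sigma=2$, these two parameters vary independently, and two different multiples of one function have the form $Q_h$. Then $\sigma$ is a combination of the $\lambda^{\gamma_j}$, which proves (b).

Finally, let $n=2$, assume (A1), and suppose that some curve has a multiple component. Then some $Q_h$ vanishes, and after a shift of $h$ we have $\sigma=0$. The function $f$ is not a square, as otherwise all curves with $h_1=0$ would be reducible. So $f$ has odd order at some $a\in\C$, while $Q_h(a)\neq0$ for generic $h$. The point of the generic curve over $a$ is therefore a ramification point, and it is rational over $\C(h)$.
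\end{proof}

Let $r$ be the number of $\zeta\in\C$ such that $\zeta^{\gamma_j}=1$ for all $j$, $\sigma(\zeta\lambda)=\sigma(\lambda)$, and $f(\lambda)/f(\zeta\lambda)$ is a square in $\C(\lambda)$. If $\gcd(\gamma_1,\dots,\gamma_n)=1$, as in the Benenti class, then $r=1$. We call a Lax matrix \emph{symmetric in the points} if it is invariant under permutations of the $P_i$, that is, if it is single-valued in Vi\`ete coordinates.

\begin{corollary}\label{C2}
A system (\ref{gam}) that satisfies (A1) has exactly $3^{rn}$ gauge classes of polynomial Lax matrices. Exactly $3^r$ of them contain a matrix symmetric in the points. For $r=1$ these three are the classes of the constant of motion $C$, of $L$, and of $L^T$.
\end{corollary}

\begin{proof}
The relation $S(\tau)=\kappa S(\lambda_i)$ means that $\tau=\zeta\lambda_i$ with all $\zeta^{\gamma_j}=1$, and that $\kappa=f(\lambda_i)/f(\tau)$. Then
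\[
F_t=\mu^2-\kappa\mu_i^2-2\,\frac{\sigma(\tau)-\sigma(\lambda_i)}{f(\tau)} .
\]
This is reducible over $K$ exactly when the last term vanishes and $\kappa$ is a square. So there are $rn$ split places, and at each of them $d_t\in\{1,\ \mu\pm\sqrt\kappa\,\mu_i\}$. Theorem \ref{T2} gives the number $3^{rn}$.

By the uniqueness of the type, a matrix symmetric in the points has a permutation-invariant type. There are $3^r$ such types. For each of them the basis (\ref{ek}) is symmetric if we take $b_1=\mu-v$ with $\deg v<\deg e_0$.

For $r=1$ the invariant types are $d_{\lambda-\lambda_i}=1$, $\mu-\mu_i$ and $\mu+\mu_i$. They belong to $C$, $L$ and $-L$. Since $L$ is a traceless $2\times2$ matrix, $-L$ is conjugate to $L^T$ by a constant matrix.
\end{proof}

\begin{example}
The St\"ackel transform of the H\'enon--Heiles system considered in \cite{BM} has the curve
\[
h_1\lambda^2+h_2=\frac12\lambda\mu^2+\lambda^4 .
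\]
Case (c) of Lemma \ref{L5} applies, and $r=2$. There are $81$ gauge classes, of which $9$ contain a matrix symmetric in the points. By (\ref{g}), the pairs of \cite{BM} give one of them.

To write down another, let $e_0=(\lambda^2-\lambda_1^2)(\lambda^2-\lambda_2^2)$. Let $v$ be the polynomial of degree at most three with $v(\lambda_j)=\mu_j$ and $v(-\lambda_j)=\mathrm i\mu_j$ for $j=1,2$. Then
\[
L_d=\begin{pmatrix}v&e_0\\w&-v\end{pmatrix},\qquad
w=\frac1{e_0}\Bigl(\frac{2(H_1\lambda^2+H_2-\lambda^4)}{\lambda}-v^2\Bigr)
\]
is a polynomial Lax matrix. It is equivalent neither to $L$ nor to $L^T$, even under gauge transformations rational in the momenta.
\end{example}

\begin{example}
(Example \ref{E1} continued.) The polynomial $\lambda^4+h_1\lambda+h_2$ is never a cube, so all the curves are irreducible, and (A1) and (A2) hold. The split places are $t=\lambda-\lambda_1$ and $t=\lambda-\lambda_2$, where $F_t=\mu^3-\mu_i^3$ has three factors. The system therefore has exactly $7^2=49$ gauge classes of $3\times3$ polynomial Lax matrices. The rational ones are classified by $\Z^4$.
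\end{example}

\end{document}
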